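\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[The periodic modified Benjamin--Ono equation in $H^{1/4}$]
{A short proof of a priori bounds and existence for the periodic
modified Benjamin--Ono equation in $H^s$, $s\ge 1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schippa proved a priori bounds and local existence for the real modified
Benjamin--Ono equation in $H^s(\T)$, $s>1/4$, using short-time $U^2$ and $V^2$
spaces. We give a short, self-contained proof, which also covers the endpoint
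$s=1/4$. A single trilinear inequality, valid for every bounded symbol, controls
both the nonlinearity and the error in the modified energy. It is proved by
counting lattice points and by cutting time into intervals adapted to the solution.
\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of
\begin{equation}\label{mbo}
\partial_tu+\mathcal H\partial_x^2u=\frac{\sigma}{3}\,\partial_x(u^3),
\qquad u(0)=\phi,\qquad \sigma=\pm1,
\end{equation}
on $\T=\R/2\pi\Z$. The Hilbert transform $\mathcal H$ has symbol
$-i\operatorname{sgn}k$. For $f=\sum_kf_ke^{ikx}$ we put
$\|f\|_{H^s}^2=\sum_k\jb{k}^{2s}|f_k|^2$, where $\jb{k}=(1+k^2)^{1/2}$.

\begin{theorem}\label{main}
For every $s\ge1/4$ there is $c_s>0$ with the following property. Let
$\phi\in H^s(\T)$ be real and let $T_*=\min\{1,\,c_s\|\phi\|_{H^s}^{-8}\}$. Then
\eqref{mbo} has a real solution $u\in C([-T_*,T_*];H^s(\T))$ in the sense of
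distributions, and
\begin{equation}\label{bound}
\|u(t)\|_{H^s}\le2\|\phi\|_{H^s}\qquad\text{for }|t|\le T_*.
\end{equation}
Every smooth real solution of \eqref{mbo} satisfies \eqref{bound} as long as it exists.
\end{theorem}

\subsection*{Previous results}
Well-posedness in $H^{1/2}$ is due to Kenig and Takaoka \cite{KeTa} on the line and
to Guo, Lin and Molinet \cite{GLM} on the circle. On the line, Guo \cite{Guo}
proved a priori bounds for $s>1/4$; see \cite{By} for a recent account. On the
circle, Schippa \cite[Theorem~1.1]{Sch} proved for $s>1/4$ that there is a solution
in $C([-T,T];H^s)$ with $\sup_t\|u(t)\|_{H^s}\le C\|\phi\|_{H^s}$. There $T$ and $C$
depend on $s$ and $\|\phi\|_{H^s}$, with $T\ge1$ and $C\le C_s$ for small data. To
our knowledge this is the best previous result below $H^{1/2}(\T)$, and \cite{Sch}
contains its only proof. The later results \cite{KS,MT} on more general
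nonlinearities do not reach this range.

\subsection*{What is new}
Theorem~\ref{main} contains Schippa's theorem. It adds the endpoint $s=1/4$, and
the constant in \eqref{bound} is $2$ for data of any size. As in \cite{Sch},
uniqueness is not asserted.

The main contribution is the proof. The argument in \cite{Sch} uses short-time
$U^2$ and $V^2$ spaces with their duality and interpolation theory, quoted
Strichartz estimates, and a trilinear estimate in six cases. Its energy estimate
needs smooth extensions of a quartic multiplier, separation of variables, and a
second case analysis for a sextic remainder. Large data are treated by rescaling
to long tori. We replace all of this by one inequality, Proposition~\ref{tri}: if
$\partial_tz+\mathcal H\partial_x^2z=\partial_xv$ on $[0,T]$, $T\le1$, and $\Lambda$
is any trilinear Fourier multiplier with bounded symbol, then
\[
\|\Lambda(z,z,z)\|_{L^2_tH^{1/4}}^2\lesssim T^{1/2}X^5(X+Y),
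\qquad X=\|z\|_{L^\infty_tH^{1/4}},\quad Y=\|v\|_{L^2_tH^{1/4}}.
\]
When $v$ is the cubic nonlinearity, the left side can be taken to be $Y^2$. The
right side is linear in $Y$, so $X$ controls $Y$. Since the symbol need not be
smooth, the same inequality bounds the sextic remainder and applies to Galerkin
approximations. The power of $T$ takes care of large data. We use no
well-posedness theorem and no quoted dispersive estimate. The deepest fact taken
for granted is the Sobolev embedding $H^{1/4}(\T)\subset L^4(\T)$.

\subsection*{Sources of the ideas}
The time scale $1/N$ at frequency $N$ comes from \cite{BGT,KTz} and is also the one
used in \cite{Sch}. Steps 1 and 2 of Lemma~\ref{free} reprove short-time estimates
of \cite{MoVe,BGT} by counting in the manner of Bourgain \cite{Bo}. Property (A)
below is the Hardy--Littlewood majorant argument. The quartic energy correction is
that of \cite{Guo,Sch}, which follow \cite{CKSTT,KTa}. The norms $X,Y$ correspond to
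the space used by Molinet and Vento \cite{MV}. Molinet and Tanaka \cite{MT} proved
bilinear estimates with bounded symbols for forced equations, with one forcing term
in $L^\infty_t$. Time intervals adapted to the forcing appear in the work of Bahouri
and Chemin \cite{BC} and Tataru \cite{Ta} on wave equations. The use of a slowly
growing weight to control frequency tails is from \cite{KTz}.

\subsection*{Notation}
We write $\|f\|_2=\|f\|_{H^0}$. \emph{A norm without a subscript is the $H^{1/4}$ norm:}
\[
\|f\|^2=\sum_k\jb{k}^{1/2}|f_k|^2 .
\]
The letter $N$ ranges over $1,2,4,\dots$. The sharp projections onto
$N\le\jb{k}<2N$ and onto $\jb{k}<2N$ are $P_N$ and $P_{\le N}$. The multiplier with
symbol $m$ is $m(D)$. Let $\omega(\xi)=\xi|\xi|$, so that
$\mathcal H\partial_x^2=i\omega(D)$, and let $S(t)=e^{-it\omega(D)}$. For a bounded
function $M$ on $\Z^3$ put
\[
\Lambda_M(f,g,h)=\sum_{k_1,k_2,k_3}M(k_1,k_2,k_3)\,f_{k_1}g_{k_2}h_{k_3}\,
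e^{i(k_1+k_2+k_3)x}.
\]

\section{The trilinear inequality}\label{sec:tri}

All implicit constants in this section are absolute. We begin with free waves.

\begin{lemma}\label{free}
Let $|M|\le1$, $f=P_Nf$, $g=P_{\le N}g$ and $h=P_{\le N}h$. For every interval $I$ of
length at most $1/N$,
\[
\int_I\big\|\Lambda_M\big(S(t)f,S(t)g,S(t)h\big)\big\|_2^2\,dt
\lesssim N^{-1}\|f\|_2^2\,\|g\|^2\,\|h\|^2 .
\]
\end{lemma}

\begin{proof}
On $\R\times\T$ consider the probability measure
\[
d\nu=\frac{N}{(2\pi)^2}\Big(\frac{\sin(Nt/2)}{Nt/2}\Big)^2dt\,dx .
\]
The Fourier transform of the Fej\'er kernel is a tent function. So for any finite
sum, with repeated frequencies allowed,
\[
\Big\|\sum_\alpha c_\alpha e^{i(k_\alpha x-\tau_\alpha t)}\Big\|_{L^2(\nu)}^2
=\sum_{\alpha,\beta:\;k_\alpha=k_\beta}c_\alpha\overline{c_\beta}\,
\Big(1-\frac{|\tau_\alpha-\tau_\beta|}{N}\Big)_+ .
\]
This quantity has two properties.
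\begin{itemize}
\item[(A)] It does not decrease if each $c_\alpha$ is replaced by a number
$\ge|c_\alpha|$.
\item[(B)] It is at most $d\sum_\alpha|c_\alpha|^2$ if, for each $\alpha$, at most $d$
indices $\beta$ satisfy $k_\beta=k_\alpha$ and $|\tau_\beta-\tau_\alpha|<N$.
\end{itemize}
Write $F=S(t)f$, $G=S(t)g$ and $H=S(t)h$. Split $g=g_\lo+g_\hi$, where $g_\lo$
contains the frequencies with $\jb{l}\le N/2$, and split $G$ accordingly.

\smallskip
\emph{Step 1: $\|FG_\lo\|_{L^2(\nu)}\le\|f\|_2\|g_\lo\|_2$.}
The terms of $FG_\lo$ are indexed by pairs $(k,l)$ with $\jb{k}\ge N$ and
$\jb{l}\le N/2$. Take two distinct pairs with the same sum. Their first entries both
have the sign of that sum. Hence every point $(\xi,\eta)$ of the segment joining
them has $\jb{\xi}\ge N$ and $\jb{\eta}\le N/2$. Along this segment,
\[
\frac{d}{d\xi}\big(\omega(\xi)+\omega(\eta)\big)=2(|\xi|-|\eta|)
\ge2(\jb{\xi}-\jb{\eta})\ge N .
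\]
The two time frequencies thus differ by at least $N$, and (B) applies with $d=1$.

\smallskip
\emph{Step 2: $\|F\|_{L^6(\nu)}\lesssim N^{1/6}\|f\|_2$ for every $f=P_{\le N}f$.}
By the triangle inequality we may assume that the frequencies of $f$ are all
nonnegative or all negative. Then $\omega(k)=\pm k^2$ with a fixed sign. We apply (B)
to $F^3$. We must count the points of $\Z^3$ in a plane
$k_1+k_2+k_3=\mathrm{const}$ with $|k_1^2+k_2^2+k_3^2-\tau|<N$, for a given
$\tau\le12N^2$. They lie in an annulus in that plane with radii
$0\le r_0\le r_1\le4N$ and $r_1^2-r_0^2\le2N$. The open discs of radius $1/2$ about
these points are disjoint, and lie in a region of area
\[
\pi(r_1+\tfrac12)^2-\pi(r_0-\tfrac12)_+^2\lesssim N .
\]
So $d\lesssim N$, and $\|F^3\|_{L^2(\nu)}^2\lesssim N\|f\|_2^6$.

\smallskip
\emph{Step 3: $\|FG^2\|_{L^2(\nu)}\lesssim\|f\|_2\|g\|^2$.}
Since $|G|^2\le2|G_\hi|^2+2|G_\lo|^2$, we may treat the two parts separately.
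H\"older's inequality and Step 2 give
\[
\|FG_\hi^2\|_{L^2(\nu)}\lesssim N^{1/2}\|f\|_2\|g_\hi\|_2^2\lesssim\|f\|_2\|g\|^2 .
\]
Now suppose that $g=g_\lo$. Write $G^2=\sum_lg_le^{i(lx-\omega(l)t)}\,S(t)g^{(l)}$,
where the $j$th coefficient of $g^{(l)}$ is $2g_j$ if $|j|>|l|$, is $g_j$ if
$|j|=|l|$, and is $0$ otherwise. Step 1 and Cauchy--Schwarz give
\begin{align*}
\|FG^2\|_{L^2(\nu)}
&\le2\|f\|_2\sum_l|g_l|\Big(\sum_{|j|\ge|l|}|g_j|^2\Big)^{1/2}\\
&\le2\|f\|_2\|g\|\Big(\sum_j|g_j|^2\sum_{|l|\le|j|}\jb{l}^{-1/2}\Big)^{1/2}
\lesssim\|f\|_2\|g\|^2 .
\end{align*}

\smallskip
\emph{Step 4.}
By time translation we may assume that $I\subset[0,1/N]$, where the density of $\nu$
is $\gtrsim N$. The integral in the lemma is then
$\lesssim N^{-1}\|\Lambda_M(F,G,H)\|_{L^2(\nu)}^2$. By (A), we may replace $M$ by $1$
and the coefficients of $f,g,h$ by their moduli. This does not change the norms of
$f,g,h$. Finally,
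\[
\|FGH\|_{L^2(\nu)}^2\le\|FG^2\|_{L^2(\nu)}\|FH^2\|_{L^2(\nu)}
\]
by Cauchy--Schwarz, and Step 3 finishes the proof.
\end{proof}

\begin{proposition}\label{tri}
Let $0<T\le1$, and let $z,v$ be smooth functions on $[0,T]\times\T$ with
$\partial_tz+i\omega(D)z=\partial_xv$. Put
\[
X=\max_{0\le t\le T}\|z(t)\|,\qquad Y=\Big(\int_0^T\|v(t)\|^2\,dt\Big)^{1/2}.
\]
If $|M|\le1$, then
\[
\int_0^T\|\Lambda_M(z,z,z)\|^2\,dt\lesssim T^{1/2}X^5(X+Y).
\]
\end{proposition}

\begin{proof}
We may assume that $X>0$. After splitting $M$ into three pieces and relabelling the
variables, we may also assume that $|k_1|\ge|k_2|,|k_3|$ on its support. Then
\[
\Lambda_M(z,z,z)=\sum_NW_N,\qquad W_N=\Lambda_M(P_Nz,P_{\le N}z,P_{\le N}z).
\]
The frequencies of $W_N$ satisfy $\jb{k}<6N$, and
$\sum_{N>\jb{k}/6}N^{-1/2}\lesssim\jb{k}^{-1/2}$. So Cauchy--Schwarz in $N$, applied
to each Fourier coefficient, gives
\begin{equation}\label{square}
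\|\Lambda_M(z,z,z)\|^2\lesssim\sum_NN^{1/2}\|W_N\|_2^2 .
\end{equation}
Define
\[
w(t)=T^{-1/2}+\frac{\|v(t)\|}{X},\qquad
e_N(t)=\|P_Nz(t)\|+\frac{\|P_Nv(t)\|}{w(t)} .
\]
Then $\sum_Ne_N^2\le4X^2$ and $T^{1/2}\le\int_0^Tw\,dt\le T^{1/2}(1+Y/X)$. By
\eqref{square}, it therefore suffices to prove, for each $N$, that
\begin{equation}\label{block}
N^{1/2}\int_0^T\|W_N\|_2^2\,dt\lesssim X^4\int_0^Te_N^2\,w\,dt .
\end{equation}

Suppose first that $N\le T^{-1/2}$, so that $N\le w$. Since
$\sum_{\jb{k}<2N}|z_k|\lesssim N^{1/4}X$, Young's convolution inequality gives
$N^{1/2}\|W_N\|_2^2\lesssim NX^4\|P_Nz\|^2\le X^4e_N^2w$. This proves \eqref{block}.

Suppose now that $N>T^{-1/2}$, so that $N\int_0^Tw\,dt>1$. Cut $[0,T]$ into
$\lceil N\int_0^Tw\,dt\rceil$ intervals of equal mass for the measure $w\,dt$. Each
of these intervals $I=[t_0,t_1]$ satisfies
\begin{equation}\label{intervals}
\frac1{2N}\le\int_Iw\,dt\le\frac1N,\qquad\text{and hence}\qquad
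|I|\le\frac1N,\qquad N\int_I\|v\|\,dt\le X .
\end{equation}
For $t\in I$, Duhamel's formula reads
\[
z(t)=S(t)\big[S(-t_0)z(t_0)\big]
+\int_I\mathbf 1_{t'\le t}\;S(t)\big[S(-t')\partial_xv(t')\big]\,dt' .
\]
Insert this in all three arguments of $W_N$. Use Minkowski's inequality, bound the
indicator functions by $1$, and apply Lemma~\ref{free}. Each derivative costs at most
$2N$, so
\[
N^{1/2}\int_I\|W_N\|_2^2\,dt
\lesssim N^{-1}A^2\Big(\|z(t_0)\|+N\int_I\|v\|\,dt\Big)^4\lesssim N^{-1}A^2X^4,
\]
where $A=\|P_Nz(t_0)\|+N\int_I\|P_Nv\|\,dt$. Duhamel's formula also shows that
\[
\|P_Nz(t_0)\|\le\|P_Nz(t)\|+2N\int_I\|P_Nv\|\,dt'\qquad\text{for every }t\in I .
\]
Average this over $I$ with respect to $w\,dt$. By \eqref{intervals} and
Cauchy--Schwarz,
\[
A\lesssim N\int_Ie_N\,w\,dt\le\Big(N\int_Ie_N^2\,w\,dt\Big)^{1/2}.
\]
This proves \eqref{block} with $I$ in place of $[0,T]$. Now sum over $I$.
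\end{proof}

\section{The energy estimate}\label{sec:energy}

Fix a smooth even function $n\colon\R\to[1,\infty)$, nondecreasing on $[0,\infty)$,
such that
\begin{equation}\label{weight}
|n'(\xi)|\le C_0\,n(\xi)\jb{\xi}^{-1},\qquad|n''(\xi)|\le C_0\,n(\xi)\jb{\xi}^{-2}.
\end{equation}
The model case is $n(\xi)=\jb{\xi}^{s-1/4}$, for which $\|n(D)u\|=\|u\|_{H^s}$.
Constants in this section depend only on $C_0$. Integrating $n'/n$ gives
$n(3\xi)\lesssim n(\xi)$. The odd function $\gamma(\xi)=\xi\jb{\xi}^{1/2}n(\xi)^2$
satisfies
\begin{equation}\label{gamma}
|\gamma'(\xi)|\lesssim\jb{\xi}^{1/2}n(\xi)^2,\qquad
|\gamma''(\xi)|\lesssim\jb{\xi}^{-1/2}n(\xi)^2 .
\end{equation}
Let $\Gamma$ be the set of $(k_1,k_2,k_3,k_4)\in\Z^4\setminus\{0\}$ with
$k_1+k_2+k_3+k_4=0$. On $\Gamma$ put
\[
\mu=\max_j|k_j|,\qquad\Omega=\sum_j\omega(k_j),\qquad\Theta=\sum_j\gamma(k_j).
\]

\begin{lemma}\label{symbol}
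On $\Gamma$ we have $|\Theta|\lesssim\mu^{-1/2}\,|\Omega|\,\prod_{j=1}^4n(k_j)$.
\end{lemma}

\begin{proof}
Put $c=(k_1+k_2)/2$, $p=(k_1+k_3)/2$ and $q=(k_1+k_4)/2$. After permuting
$k_2,k_3,k_4$ we may assume that $|c|\ge|p|\ge|q|$. We have
\[
c+p+q=k_1,\qquad c-p-q=k_2,\qquad c-p+q=-k_3,\qquad c+p-q=-k_4 .
\]
So for an odd function $\psi$ with locally Lipschitz derivative,
\begin{equation}\label{rect}
\sum_j\psi(k_j)=\int_{-p}^{p}\int_{-q}^{q}\psi''(c+y+y')\,dy'\,dy .
\end{equation}
On the rectangle of integration, $|c+y+y'|\le\mu$.

Take $\psi=\omega$, so that $\psi''=2\operatorname{sgn}$. If $y$ or $y'$ has the sign
of $c$, then so does $c+y+y'$. This covers three of the four quadrants of the
rectangle. Hence $|\Omega|\ge2(3-1)|pq|=4|pq|$.

Next take $\psi=\gamma$. We claim that
\begin{equation}\label{theta}
|\Theta|\lesssim|pq|\,\mu^{-1/2}n(\mu)^2 .
\end{equation}
If $|p|\le|c|/4$, then $|c+y+y'|\ge|c|/2\ge\mu/3$, and the claim follows from the
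bound on $\gamma''$ in \eqref{gamma}. If $|p|>|c|/4$, then $\mu\le6|p|$. Integrating
first in $y$ and using the bound on $\gamma'$, we get
$|\Theta|\lesssim|q|\mu^{1/2}n(\mu)^2$, and the claim follows again.

Finally, at least two of the $|k_j|$ are $\ge\mu/3$, so
$n(\mu)^2\lesssim\prod_jn(k_j)$.
\end{proof}

For $J\in\{1,2,\dots,\infty\}$ let $\Pi_J$ be the projection onto $|k|\le J$, and
consider
\begin{equation}\label{galerkin}
\partial_tu+i\omega(D)u=\frac{\sigma}{3}\,\partial_x\Pi_J(u^3),\qquad u=\Pi_Ju .
\end{equation}
For $J=\infty$ this is the equation in \eqref{mbo}.

\begin{proposition}\label{energy}
Let $u$ be a smooth real solution of \eqref{galerkin} on $[0,T]$, where $0<T\le1$.
Put $z=n(D)u$ and $X=\max_{[0,T]}\|z(t)\|$. If $T^{1/4}X^2\le1$, then
\[
X^2\le\|z(0)\|^2+C_1T^{1/4}X^4,
\]
where $C_1\ge1$ depends only on $C_0$.
\end{proposition}

\begin{proof}
\emph{The nonlinearity.} We have $\partial_tz+i\omega(D)z=\partial_xv$, where
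\[
v=\Lambda_{M_0}(z,z,z),\qquad
M_0=\frac{\sigma}{3}\,\mathbf 1_{|k_1+k_2+k_3|\le J}\,
\frac{n(k_1+k_2+k_3)}{n(k_1)n(k_2)n(k_3)} .
\]
Here $|M_0|\lesssim1$, because $n\ge1$ and
$n(k_1+k_2+k_3)\lesssim\max_{j\le3}n(k_j)$. Proposition~\ref{tri} gives
$Y^2\lesssim T^{1/2}X^5(X+Y)\le X(X+Y)$, so $Y\lesssim X$. Using
Proposition~\ref{tri} again, we obtain
\begin{equation}\label{cubic}
\int_0^T\|\Lambda_M(z,z,z)\|^2\,dt\lesssim T^{1/2}X^6\le T^{1/4}X^4
\qquad\text{whenever }|M|\lesssim1 .
\end{equation}

\emph{The energy identity.} Since $u$ is real, $\overline{u_k}=u_{-k}$. This
coefficient vanishes for $|k|>J$, so the projection drops out when we differentiate
$\|z\|^2$. After symmetrization,
\[
\frac{d}{dt}\|z\|^2=\frac{2i\sigma}{3}\sum_k\gamma(k)\,u_{-k}\,(u^3)_k
=-\frac{i\sigma}{6}\sum_\Gamma\Theta\,u_{k_1}u_{k_2}u_{k_3}u_{k_4}
=-i\sum_\Gamma\Omega\,b\,Z .
\]
Here $Z=z_{k_1}z_{k_2}z_{k_3}z_{k_4}$ and
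$b=\sigma\Theta/\big(6\Omega\prod_jn(k_j)\big)$, with $b=0$ where $\Omega=0$.
Lemma~\ref{symbol} shows that $\Theta=0$ where $\Omega=0$, and that
\[
|b|\lesssim\mu^{-1/2}.
\]
Let $K=T^{-1/2}$ and define the correction $E=\sum_{\Gamma,\,\mu>K}bZ$. Since $b$ is
symmetric and $\partial_tz_k=-i\omega(k)z_k+ikv_k$,
\begin{equation}\label{identity}
\frac{d}{dt}\big(\|z\|^2-E\big)=-i\sum_{\Gamma,\,\mu\le K}\Omega\,b\,Z
-4i\sum_{\Gamma,\,\mu>K}k_4\,b\,z_{k_1}z_{k_2}z_{k_3}v_{k_4}.
\end{equation}
All sums converge absolutely because $u$ is smooth.

\emph{The quartic terms.} By the embedding $H^{1/4}\subset L^4$,
\[
\sum_\Gamma|Z|\le\frac1{2\pi}\int_\T\Big(\sum_k|z_k|e^{ikx}\Big)^4dx\lesssim X^4 .
\]
Hence $|E|\lesssim K^{-1/2}X^4=T^{1/4}X^4$. Since $|\Omega|\le4\mu^2$, the first sum in
\eqref{identity} has $L^1(0,T)$ norm $\lesssim TK^{3/2}X^4=T^{1/4}X^4$.

\emph{The sextic term.} The second sum in \eqref{identity} equals
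\[
\sum_k\jb{k}^{1/2}\,\big(\Lambda_{M_1}(z,z,z)\big)_{-k}\,v_k,\qquad
M_1=\mathbf 1_{\mu>K}\,\frac{k_4\,b}{\jb{k_4}^{1/2}},\quad k_4=-k_1-k_2-k_3 .
\]
Its modulus is at most $\|\Lambda_{M_1}(z,z,z)\|\,\|\Lambda_{M_0}(z,z,z)\|$. As
$|k_4|\le\mu$, we have $|M_1|\lesssim1$. So by \eqref{cubic} this sum also has
$L^1(0,T)$ norm $\lesssim T^{1/4}X^4$. Integrating \eqref{identity} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $R=\|\phi\|_{H^s}$. We may assume that $R>0$.

\emph{Choice of the weight.} To obtain compactness we take $n$ slightly larger than
$\jb{\xi}^{s-1/4}$. Fix a smooth even function $\chi$, nondecreasing on $[0,\infty)$,
with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Choose $L_1\ge1$ and
$L_{j+1}\ge2L_j$ such that $\sum_{|k|>L_j}\jb{k}^{2s}|\phi_k|^2\le2^{-j}R^2$. Put
\[
\rho(\xi)=1+\sum_{j\ge1}\chi(\xi/L_j),\qquad n(\xi)=\jb{\xi}^{s-1/4}\rho(\xi)^{1/2}.
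\]
Then $\rho(\xi)\to\infty$ as $|\xi|\to\infty$, and $\|n(D)\phi\|^2\le2R^2$. The
intervals $(L_j,2L_j)$ are disjoint, so $|\rho'|\lesssim\jb{\xi}^{-1}$ and
$|\rho''|\lesssim\jb{\xi}^{-2}$ with absolute constants. Since $s\ge1/4$, the function
$n$ satisfies the hypotheses of Section~\ref{sec:energy}, with $C_0$ in
\eqref{weight} depending only on $s$. Set $c_s=(16C_1)^{-4}$.

\emph{The a priori bound.} Let $u$ be a smooth real solution of \eqref{galerkin}
with $u(0)=\Pi_J\phi$. The function $X(T)=\max_{[0,T]}\|n(D)u(t)\|$ is continuous, and
$X(0)^2\le2R^2$. Suppose that $X(T)=2R$ for some $T\le T_*$. Then
$T^{1/4}X(T)^2\le4c_s^{1/4}=1/(4C_1)$. Proposition~\ref{energy} gives
$4R^2\le2R^2+R^2$, which is false. Negative times are handled by the symmetry
$u(t,x)\mapsto u(-t,-x)$. Thus, as long as $u$ exists,
\begin{equation}\label{weighted}
\sum_k\rho(k)\jb{k}^{2s}|u_k(t)|^2\le4R^2\qquad\text{for }|t|\le T_*.
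\end{equation}
With $J=\infty$ this proves the assertion about smooth solutions.

\emph{Existence.} For finite $J$, \eqref{galerkin} is a polynomial ordinary
differential equation on the real trigonometric polynomials of degree at most $J$. It
conserves $\|u\|_2$, because $\int u\,\partial_x(u^3)\,dx=0$. So it has a global
smooth solution $u^J$ with $u^J(0)=\Pi_J\phi$, and $u^J$ satisfies \eqref{weighted}.

Fix $k$. By \eqref{galerkin}, \eqref{weighted} and the embedding $H^s\subset L^3$,
both $u^J_k$ and $\partial_tu^J_k$ are bounded on $[-T_*,T_*]$, uniformly in $J$. By
the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along
which each $u^J_k$ converges uniformly. By \eqref{weighted}, the tails are small
uniformly in $J$ and $t$:
\[
\sum_{|k|>L}\jb{k}^{2s}|u^J_k(t)|^2\le\frac{4R^2}{\rho(L)}\longrightarrow0
\qquad(L\to\infty).
\]
Hence the subsequence converges in $C([-T_*,T_*];H^s)$. Its limit $u$ is real,
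satisfies \eqref{bound}, and has $u(0)=\phi$. Since $H^s\subset L^3$, we also have
$(u^J)^3\to u^3$ in $C([-T_*,T_*];L^1)$. Passing to the limit in \eqref{galerkin} gives
\[
u_k(t)=\phi_k+\int_0^t\Big(-i\omega(k)u_k+\frac{i\sigma k}{3}(u^3)_k\Big)\,dt'
\qquad\text{for all }k\in\Z .
\]
So $u$ solves \eqref{mbo} in the sense of distributions. \qed

\section{The derivative nonlinear Schr\"odinger equation}

Schippa also extends his theorem to complex solutions of
$i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u)$. For this equation, complete
integrability gives stronger results under a restriction on the mass \cite{KNV,KlS}.
Theorem~\ref{main} holds for it too, for all complex data. Take $\omega(\xi)=\xi^2$
and make the following changes.

\begin{enumerate}
\item In Section~\ref{sec:tri}, allow any of the arguments of $\Lambda_M$ to be
conjugated. The derivative in Step 1 becomes $2(\xi-\eta)$, which has constant sign
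and modulus at least $N$ on the segment. After (A) is applied in Step 4, only $|FGH|$
enters, so conjugations play no role. The rest of the section is unchanged.

\item Define $\Gamma$ by $k_1-k_2+k_3-k_4=0$, and use the same alternating signs in
$\Omega$ and $\Theta$. Write $k_1,k_3=c\pm(p+q)$ and $k_2,k_4=c\pm(p-q)$. Both
$\Omega$ and $\Theta$ are again given by the integral in \eqref{rect}, and
$\Omega=8pq$. The proof of \eqref{theta} used only $|p|\ge|q|$, which we may assume by
symmetry. So Lemma~\ref{symbol} holds.

\item In Proposition~\ref{energy}, replace $\sigma/3$ by $1$ and put
$v=\Lambda_{M_0}(z,\bar z,z)$ and
$Z=z_{k_1}\overline{z_{k_2}}z_{k_3}\overline{z_{k_4}}$. Then
$\frac{d}{dt}\|z\|^2=-i\sum_\Gamma\Omega bZ$ with
$b=\Theta/\big(2\Omega\prod_jn(k_j)\big)$. The last term of \eqref{identity} becomes
four sums, one for each $k_j$. Each is the $H^{1/4}$ pairing of $v$ or $\bar v$ with a
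trilinear expression in $z,\bar z$ whose symbol is bounded by
$|k_jb|\jb{k_j}^{-1/2}\lesssim1$. So \eqref{cubic} applies as before.

\item In Section~\ref{sec:proof}, the time reversal is
$u(t,x)\mapsto\bar u(-t,-x)$. The Galerkin flow conserves $\|u\|_2$ because
$\operatorname{Re}\int\bar u\,\partial_x(|u|^2u)\,dx=0$.
\end{enumerate}

\end{document}
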